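\documentclass{amsart}

\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\lier}[1]{\mathfrak{#1}_{0}}
\def\brgK{(\lie{g},K)}
\def\Ug{U(\lie{g})}
\def\Zg{Z(\lie{g})}
\def\bz{\mathbf{z}}
\def\tz{{}^{t}\mathbf{z}}
\def\one{\mathbf{1}}
\def\HC{\mathcal{H}_{G}[\Lambda]^{(1)}}
\def\Smod{S^{\mathrm{mod}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\rad}{rad}
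\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\diag}{diag}

\title[Self-adjoint Whittaker modules]
{Self-adjoint Whittaker $\brgK$-modules for general real reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The contragredient of the standard Whittaker $\brgK$-module is determined
for every group in Harish-Chandra's class. The main theorem states that
the Whittaker functions of moderate growth annihilated by a system of
parameters in $\Zg$ form a self-adjoint module. For split groups this
removes the hypothesis $G=G_{\max}$ from a theorem of Taniguchi, which
answers his question, and it removes linearity as well. The groups whose
standard Whittaker modules are all self-adjoint are classified. For split
algebraic groups, the irreducible quotient of the injective envelope of a
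large module is identified, and the socle filtration of the envelope is
shown to be self-adjoint at the infinitesimal character of a finite
dimensional algebraic representation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $G=KAN$ be a real reductive Lie group in Harish-Chandra's class. It
need not be linear or connected. Fix a unitary character $\eta$ of $N$
which is non-degenerate, so that $d\eta$ is non-zero on each simple
restricted root space. The $K$-finite smooth functions on $G$ with
\[
f(gn)=\eta(n)^{-1}f(g) \qquad (g\in G,\ n\in N)
\]
form a $\brgK$-module $C^{\infty}(G/N;\eta)_{K}$ under left translation
$\ell$. Let $I_{\eta,\Lambda}^{\circ}$ be the submodule on which the
center $\Zg$ of $\Ug$ acts by the character $\chi_{\Lambda}$, and let
$I_{\eta,\Lambda}$ consist of its elements of moderate growth. These are
the {\it standard Whittaker $\brgK$-modules} of Taniguchi
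\cite{T1,T3}.

For linear groups, the irreducible submodules of these modules are known
from the work of Kostant \cite{Kos} and Matumoto \cite{M1,M2}. Their
contragredients, denoted by $(\ )^{c}$, were studied in \cite{T3}. The
main theorem there says that, for a split linear group,
\begin{equation}\label{eq:dual-all}
(I_{\eta,\Lambda}^{\circ})^{c}\simeq I_{\eta,-\Lambda}^{\circ},
\end{equation}
and that
\begin{equation}\label{eq:dual-mod}
(I_{\eta,\Lambda})^{c}\simeq I_{\eta,-\Lambda}
\end{equation}
under the further hypothesis $G=G_{\max}$. This hypothesis means that
$\Ad G$ contains every inner automorphism of the complexified Lie algebra
which preserves the real one. For other split groups \eqref{eq:dual-mod}
is posed as an open problem in \cite[Remark~7.5]{T3}, where it is noted
to hold for $Sp(n,\R)$. For the non-split groups $U(n,1)$ and
$Spin(n,1)$, self-adjointness is known to fail \cite{T1,T2}.

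We show that it holds for every $G$, provided that the number of
differential equations imposed is the real rank $r=\dim A$.

\begin{definition}\label{def:sop}
A tuple $\bz=(z_{1},\dots,z_{r})$ of non-constant elements of $\Zg$ is a
{\it system of parameters} if the symbols of the $z_{i}$, restricted to
the complexified Lie algebra $\lie{a}$ of $A$, have no common zero except
$0$. We put
\[
I_{\eta,\bz}^{\circ}:=\{f\in C^{\infty}(G/N;\eta)_{K}\mid
\ell(z_{1})f=\dots=\ell(z_{r})f=0\}
\]
and denote by $I_{\eta,\bz}$ the submodule of functions of moderate
growth.
\end{definition}

Systems of parameters exist by Noether normalization, since $\lie{a}$
contains no non-zero nilpotent element. After subtracting constants, one
may place them in any given maximal ideal
$J_{\Lambda}:=\ker\chi_{\Lambda}$. If $G$ is split, $J_{\Lambda}$ is
generated by one. Let $u\mapsto{}^{t}u$ be the anti-automorphism of $\Ug$
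which is $-1$ on $\lie{g}$.

\begin{theorem}\label{thm:intro-main}
{\rm (Theorem~\ref{thm:main} and Corollary~\ref{cor:general})}
For every $G$ and every system of parameters $\bz$,
\[
(I_{\eta,\bz}^{\circ})^{c}\simeq I_{\eta,\tz}^{\circ},
\qquad
(I_{\eta,\bz})^{c}\simeq I_{\eta,\tz}.
\]
If $\bz$ lies in $J_{\Lambda}$, then
$(I_{\eta,\Lambda})^{c}\simeq I_{\eta,\tz}/J_{-\Lambda}I_{\eta,\tz}$.
\end{theorem}

The range of validity of \eqref{eq:dual-all} and \eqref{eq:dual-mod}
themselves can be given exactly.

\begin{theorem}\label{thm:intro-iff}
{\rm (Theorem~\ref{thm:iff})}
Each of \eqref{eq:dual-all} and \eqref{eq:dual-mod} holds for all
$\Lambda$ if and only if every non-compact simple ideal of the Lie algebra
of $G$ is split. In particular, \eqref{eq:dual-mod} holds for every split
group, linear or not.
\end{theorem}

Now let $G$ be split and linear, and let $\HC$ be the category of
Harish-Chandra modules with infinitesimal character $\Lambda$. An
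irreducible $X\in\HC$ is {\it large} if its Gelfand-Kirillov dimension is
$\dim N$. By \cite[Theorem~7.2]{T3}, its injective envelope $E(X)$ has a
unique irreducible quotient $\widetilde{X}$, and $\widetilde{X}\simeq X$
if $G=G_{\max}$. We determine $\widetilde{X}$ without this hypothesis.
The rank two examples of \cite[\S8]{T3} also display a symmetry of the
socle filtration. This is not a formal consequence of
\eqref{eq:dual-mod}, because duality exchanges the socle filtration with
the radical filtration.

\begin{theorem}\label{thm:intro-env}
{\rm (Theorems~\ref{thm:perm} and \ref{thm:rigid})}
Let $G$ be the group of real points of a connected split reductive
algebraic group, and let $X\in\HC$ be irreducible and large.
\begin{enumerate}
\item
$\widetilde{X}$ is the twist $X^{\iota}$ of $X$ by the automorphism
$\iota$ which is trivial on the split Cartan subgroup and is $-1$ on each
simple root space.
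\item
If $\Lambda$ is the infinitesimal character of a finite dimensional
algebraic representation, the socle and radical filtrations of $E(X)$
coincide.
\end{enumerate}
\end{theorem}

We make no assertion in (2) about other infinitesimal characters.

The proof of Theorem~\ref{thm:intro-main} is analytic and does not use
the translation functors of \cite{T3}. A Wronskian pairs
$I_{\eta,\bz}^{\circ}$ with $I_{\eta^{-1},\tz}^{\circ}$, and analytic
continuation on the complexification of $A$ changes $\eta$ to
$\eta^{-1}$. Along a suitable ray in $A$, the functions of moderate
growth are exactly the solutions of fastest decay. The continuation turns
them into solutions of fastest growth, and this makes the pairing
non-degenerate on them.

Several ideas come from earlier work. The relation between Whittaker
functions and the Toda lattice is due to Kostant (see also \cite{GW}).
The solution of fastest decay is central to the Gamma conjecture of
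Galkin, Golyshev and Iritani \cite{GGI}. Lemma~\ref{lem:spectrum} is a
close relative of their Property $\mathcal{O}$, which Cheong and Li
\cite{CL} proved for flag varieties by the Perron-Frobenius theorem; we
give a direct proof of the form needed here. Limits of Jacquet integrals
are used in \cite[\S4]{T3}. The comparison of weight and socle
filtrations follows the method of \cite{BB2,BGS}. For quasi-split groups
and regular integral infinitesimal character, a graded description of the
projective objects is given in \cite{BV,IY}; it is not used below.

We close this section with notation. Real Lie algebras carry the
subscript $0$, which is dropped on complexifying. Let $\theta$ be the
Cartan involution and $\lier{g}=\lier{k}+\lier{p}$. Fix a $G$- and
$\theta$-invariant symmetric bilinear form $\langle\ ,\ \rangle$, positive
definite on $\lier{p}$ and negative definite on $\lier{k}$. It identifies
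$\lie{g}$ and $\lie{a}$ with their duals. Let $M=Z_{K}(A)$, let $W$ be the
little Weyl group, $\Pi$ the set of simple restricted roots, and $\rho$
the half sum of the roots in $\lie{n}$. Let $h$ be the element of the span
of $\Pi$ with $\alpha(h)=1$ for all $\alpha\in\Pi$. Then
\[
h=\sum_{\alpha\in\Pi}c_{\alpha}\alpha \quad\text{with } c_{\alpha}>0,
\qquad
c:=\langle h,h\rangle=\sum_{\alpha\in\Pi}c_{\alpha}.
\]
A function has moderate growth if it is bounded by a constant times a
power of a norm on $G$. If $f$ is $K$-finite and $\Zg$-finite, this
property passes to all $\ell(u)f$, since $f=\varphi*f$ for some
$\varphi\in C_{c}^{\infty}(G)$ \cite[Theorem~1]{HC}.


\section{Radial parts of the Whittaker $\brgK$-modules}
\label{sec:radial}

In this section, the equations defining $I_{\eta,\bz}^{\circ}$ are
rewritten as a first order system on $\lier{a}$.

Let $C(K)$ be the space of $K$-finite functions on $K$. The letter $V$
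denotes one of its isotypic components. This is a finite dimensional
space, stable under left and right translations. The formula
\[
\phi(x)(k)=e^{\rho(x)}f(k\exp x) \qquad (x\in\lier{a},\ k\in K)
\]
identifies $C^{\infty}(G/N;\eta)_{K}$ with
$\bigoplus_{V}C^{\infty}(\lier{a})\otimes V$. Since $\eta$ is unitary,
$f$ has moderate growth if and only if $|\phi(x)|\leq Ce^{C|x|}$ for some
$C$.

There are non-zero real root vectors $e_{\alpha}$ $(\alpha\in\Pi)$ such
that
\[
d\eta(X)=i\sum_{\alpha\in\Pi}\langle P_{\alpha},X\rangle
\quad (X\in\lier{n}),
\qquad P_{\alpha}:=e_{\alpha}-\theta e_{\alpha}\in\lier{p}.
\]
For $y\in\C^{\Pi}$, put
\[
Y(y):=i\sum_{\alpha}y_{\alpha}P_{\alpha},
\qquad
q(y):=-\langle Y(y),Y(y)\rangle=\sum_{\alpha}|P_{\alpha}|^{2}y_{\alpha}^{2}.
\]
We also regard $y_{\alpha}$ as the function $e^{-\alpha(x)}$. Let
$\D_{+}$ be the algebra of operators generated by these functions and the
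derivatives $\partial(H)$, $H\in\lie{a}$. We filter it by giving degree
one to {\it both} kinds of generators. The graded algebra is the
polynomial ring $\C[y,\xi]$, where $\xi\in\lie{a}$ and $\partial(H)$ has
symbol $\langle\xi,H\rangle$.

\begin{lemma}\label{lem:symbol}
For $u\in\Ug$, the components of $\ell(u)$ belong to the spaces
$\D_{+}\otimes\Hom(V,V_{1})$. If $z\in\Zg$ has degree $m$ and symbol $p$,
then $\ell(z)\in\D_{+}\otimes\End V$ has degree at most $m$, and its part
of degree $m$ is the scalar $p(Y(y)-\xi)$.
\end{lemma}

\begin{proof}
For $X\in\lier{g}$, write
$\Ad(k^{-1})X=X_{\lie{k}}+X_{\lie{a}}+X_{\lie{n}}$. If $R$ denotes right
differentiation on $K$, then $X$ acts on $\phi$ by
\[
-\partial(X_{\lie{a}})+\langle Y(y),\Ad(k^{-1})X\rangle
+\rho(X_{\lie{a}})-R(X_{\lie{k}}).
\]
The coefficients belong to $C(K)$. The last two terms have degree zero,
and the first two have symbol $\langle\Ad(k)(Y(y)-\xi),X\rangle$. These
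symbols commute with each other. Hence the part of degree $m$ of
$\ell(z)$ is $p(\Ad(k)(Y(y)-\xi))$, and $p$ is $K$-invariant.
\end{proof}

The Casimir element is
$\Omega=\Omega_{M}+\Omega_{A}+2\rho-2\sum_{j}(\theta X_{j})X_{j}$, where
$\{X_{j}\}$ is a basis of root vectors of $\lier{n}$, orthonormal for
$-\langle\,\cdot\,,\theta\,\cdot\,\rangle$. Letting it act on the right
gives the familiar formula
\begin{equation}\label{eq:casimir}
\ell(\Omega)=\Delta-q(y)+\sum_{\alpha}y_{\alpha}B_{\alpha}+B_{0},
\qquad B_{\alpha},B_{0}\in\End V,
\end{equation}
in which $\Delta$ is the Laplacian of $\lier{a}$.

Fix a system of parameters $\bz$, with degrees $d_{i}$ and symbols
$p_{i}$. Put $d:=d_{1}\cdots d_{r}$ and $D_{i}:=\ell(z_{i})$, and let
\[
F_{i}(y,\xi):=p_{i}(Y(y)-\xi),
\qquad
Q_{y}:=\C[\xi]/(F_{1}(y,\xi),\dots,F_{r}(y,\xi)).
\]
Every semisimple element of $\lie{p}$ is conjugate into $\lie{a}$, so the
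common zeros of the $p_{i}$ in $\lie{p}$ are the nilpotent elements. Thus
the support of $Q_{y}$ is
\[
\mathcal{N}_{y}:=\{\xi\in\lie{a}\mid Y(y)-\xi\text{ is nilpotent}\}.
\]
Since nilpotent elements are isotropic,
\begin{equation}\label{eq:eikonal}
\langle\xi,\xi\rangle=q(y) \qquad (\xi\in\mathcal{N}_{y}).
\end{equation}

Choose homogeneous polynomials $u_{1}=1,u_{2},\dots,u_{d}$ forming a basis
of $Q_{0}$, and let $m_{j}=\deg u_{j}$. The homogeneous polynomials
$y_{\alpha}$ and $F_{i}$ vanish together only at the origin. Therefore
$\C[y,\xi]$ is free over $\C[y,F_{1},\dots,F_{r}]$, with basis
$\{u_{j}\}$. In particular, the $u_{j}$ form a basis of every $Q_{y}$.
Define commuting matrices $a_{H}(y)$ by
\[
\langle\xi,H\rangle u_{i}=\sum_{j}a_{H}(y)_{ij}u_{j}
\quad\text{in }Q_{y}.
\]
Their joint eigenvalues are the points of $\mathcal{N}_{y}$, and the
multiplicities are the dimensions of the local factors of $Q_{y}$.

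Extend $\Pi$ to a basis of $\lier{a}^{*}$, and let $\mathcal{O}$ be the
ring of Laurent polynomials in the exponentials of this basis. Then
$\D:=\mathcal{O}\otimes_{\C[y]}\D_{+}$ is the ring of differential
operators on an $r$-dimensional torus. We regard $\D\otimes V^{*}$ as a
space of rows, on which the $D_{i}$ act from the right. For
$\zeta\in\C^{r}$, let
\[
\mathcal{M}_{\zeta}:=(\D\otimes V^{*})\Big/
\sum_{i}(\D\otimes V^{*})(D_{i}-\zeta_{i}),
\qquad
S_{\zeta}:=\Hom_{\D}(\mathcal{M}_{\zeta},C^{\infty}(\lier{a})).
\]
Thus $S_{\zeta}$ is the $V$-component of $I_{\eta,\bz-\zeta}^{\circ}$. For
$\phi\in S_{\zeta}$, we write $\Phi:=(u_{j}(\partial)\phi)_{j=1}^{d}$.

\begin{proposition}\label{prop:system}
\begin{enumerate}
\item
$\mathcal{M}_{\zeta}$ is $\mathcal{O}$-free of rank $d\dim V$. The Koszul
complex of the $D_{i}-\zeta_{i}$ is a free resolution of it over $\D$.
\item
The map $\phi\mapsto\Phi$ identifies $S_{\zeta}$ with the solution space
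of an integrable system
\begin{equation}\label{eq:system}
\partial(H)\Phi=A_{H}(y,\zeta)\Phi \qquad (H\in\lie{a}).
\end{equation}
The matrix $A_{H}$ is polynomial in $(y,\zeta)$. Its $(i,j)$ block has
degree at most $m_{i}-m_{j}+1$ in $y$, and the part of this degree is
$a_{H}(y)_{ij}1_{V}$.
\end{enumerate}
In particular, $\dim S_{\zeta}=d\dim V$, and every $\phi\in S_{\zeta}$
extends to an entire function on $\lie{a}$.
\end{proposition}

\begin{proof}
Let $v^{*}$ run over a basis of $V^{*}$ and $\mu,\kappa$ over
multi-indices. By Lemma~\ref{lem:symbol}, the symbols of the elements
\begin{equation}\label{eq:basis}
y^{\mu}u_{j}(\partial)v^{*}D^{\kappa}
\end{equation}
form a basis of $\C[y,\xi]\otimes V^{*}$. Hence these elements form a
basis of $\D_{+}\otimes V^{*}$ compatible with the filtration. It follows
that $\D\otimes V^{*}$ is free over
$\mathcal{O}\otimes\C[D_{1},\dots,D_{r}]$, which proves (1). For (2),
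expand $\partial(H)u_{i}(\partial)v^{*}$ in the basis \eqref{eq:basis} and
replace $D$ by $\zeta$.
\end{proof}

So $I_{\eta,\bz}^{\circ}$ is admissible, and its elements are
$\Zg$-finite.


\section{The Wronskian pairing}
\label{sec:wronskian}

In this section, we treat the module without growth condition. The
complex conjugate $V'$ of $V$ is identified with $V^{*}$ by integration
over $K$. The polynomials $u_{j}$ serve for $\tz$ as well as for $\bz$, and
we write $\Psi=(u_{j}(\partial)\psi)_{j}$.

\begin{proposition}\label{prop:wronskian}
There is a non-degenerate $\brgK$-invariant bilinear pairing $[\ ,\ ]$
between $I_{\eta,\bz}^{\circ}$ and $I_{\eta^{-1},\tz}^{\circ}$. On the
components $V$ and $V'$ it has the form
\begin{equation}\label{eq:wronskian}
[\phi,\psi]={}^{t}\Phi(x)\,B(x)\,\Psi(x)
\qquad\text{for every }x\in\lier{a},
\end{equation}
where $B$ is a matrix with entries in $\mathcal{O}$.
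\end{proposition}

\begin{proof}
We use the following standard fact \cite[Example~2.6.10]{HTT}. Let
$\mathcal{M}$ be a $\D$-module which is free of finite rank over
$\mathcal{O}$. Make $\Ext_{\D}^{r}(\mathcal{M},\D)$ a left module by formal
transposition with respect to $dx$. Then it is isomorphic to the dual
connection $\Hom_{\mathcal{O}}(\mathcal{M},\mathcal{O})$. The isomorphism
comes from the Spencer resolution, so it is functorial in $\mathcal{M}$.

The invariant measure of $G/N$ is $e^{2\rho(x)}dk\,dx$. Therefore, in our
coordinates, the formal transposes of the operators $\ell(u)$ and
$\ell(k)$ for $\eta$ are the operators $\ell({}^{t}u)$ and $\ell(k^{-1})$
for $\eta^{-1}$. By Proposition~\ref{prop:system}(1),
\[
\Ext_{\D}^{r}(\mathcal{M}_{0},\D)
=(\D\otimes V)\Big/\sum_{i}D_{i}(\D\otimes V).
\]
Transposition turns this into the module $\mathcal{M}_{0}'$ attached to
$(\eta^{-1},\tz,V')$. Hence $\mathcal{M}_{0}$ and $\mathcal{M}_{0}'$ are
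dual connections. Their solution spaces are then dual, by a pairing of
the form \eqref{eq:wronskian}. We declare all other pairs of components to
be orthogonal.

Let $L\in\D\otimes\Hom(V,V_{1})$ be a component of $\ell(u)$ or $\ell(k)$.
It commutes with the $D_{i}$, so right multiplication by $L$ is a map of
Koszul resolutions. The map it induces on $\Ext^{r}$ is left
multiplication by $L$. After transposition this becomes right
multiplication by ${}^{t}L$. Functoriality now gives
$[L\phi,\psi]=[\phi,{}^{t}L\psi]$, which is the invariance.
\end{proof}

\begin{lemma}\label{lem:T}
The formula $(T\psi)(x):=\psi(x-\pi ih)$ defines a $\brgK$-isomorphism
$T:I_{\eta,\tz}^{\circ}\to I_{\eta^{-1},\tz}^{\circ}$.
\end{lemma}

\begin{proof}
The functions $\psi$ are entire. The shift commutes with $\partial(H)$ and
with all operators on $K$, and it replaces $y$ by $-y$. By the formula in
the proof of Lemma~\ref{lem:symbol}, this is the same as replacing $\eta$
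by $\eta^{-1}$.
\end{proof}


\section{Behavior of the solutions along a ray}
\label{sec:ray}

In this section and the next, we suppose $\Pi\neq\emptyset$. Right
translation by $A$ rescales the $P_{\alpha}$ by arbitrary positive numbers.
It changes neither $I_{\eta,\bz}^{\circ}$ nor $I_{\eta,\bz}$, up to
isomorphism. So we normalize $\eta$ by
\begin{equation}\label{eq:normal}
|P_{\alpha}|^{2}=c_{\alpha} \qquad (\alpha\in\Pi).
\end{equation}
Then $\eta^{-1}$ is normalized too. Put $e^{+}=\sum_{\alpha}e_{\alpha}$ and
$e^{-}=-\theta e^{+}$. A difference of two simple roots is not a root, so
$[e^{+},e^{-}]=\frac{1}{2}\sum_{\alpha}|P_{\alpha}|^{2}\alpha=h/2$. Thus
$(2e^{+},2h,2e^{-})$ is an $\lie{sl}_{2}$-triple. For
$\one=(1,\dots,1)$, the element $Y(\one)\mp h$ corresponds to the
nilpotent matrix
\begin{equation}\label{eq:matrix}
\frac{1}{2}\begin{pmatrix}\mp1&i\\ i&\pm1\end{pmatrix}.
\end{equation}
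Hence $\pm h\in\mathcal{N}_{\one}$. Let
$\mathsf{m}=\diag(m_{1},\dots,m_{d})$.

\begin{lemma}\label{lem:spectrum}
The numbers $c$ and $-c$ are eigenvalues of $a_{h}(\one)$, each of
algebraic multiplicity $d/|W|$. All other eigenvalues have absolute value
less than $c$.
\end{lemma}

\begin{proof}
There are three steps.

\smallskip
\noindent\textbf{Step I. A differential equation for the eigenvalues.}

Take $V=\C$ and $\zeta=0$. Integrability of \eqref{eq:system} gives the
polynomial identity
\[
\partial(H)A_{h}-\partial(h)A_{H}=[A_{H},A_{h}].
\]
Give weight $k-m_{i}+m_{j}$ to a monomial of degree $k$ in the $(i,j)$
entry. The part of $A_{H}$ of highest weight is $a_{H}$, of weight one.
Let $a_{H}'$ be its part of weight zero. By homogeneity,
$\partial(h)a_{H}=-a_{H}-[\mathsf{m},a_{H}]$. So the terms of weight one in
the identity give
\begin{equation}\label{eq:flat}
\partial(H)a_{h}+a_{H}=[a_{H},a_{h}'+\mathsf{m}]+[a_{H}',a_{h}].
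\end{equation}

Fix $y\in\C^{\Pi}$, $\xi\in\mathcal{N}_{y}$ and $H\in\lier{a}$. For
$t\in\C$, let $y(t)_{\alpha}=y_{\alpha}e^{-t\alpha(H)}$. Near $t=0$, the
joint eigenvalues of the matrices $a_{H'}(y(t))$, $H'\in\lie{a}$, are
convergent Puiseux series. One of them, $\xi(t)$, tends to $\xi$. For
small $t\neq0$, the projection $\Theta(t)$ onto its generalized eigenspace
is locally holomorphic and commutes with every $a_{H'}(y(t))$. From
$\Theta^{2}=\Theta$ we get
$\Theta\dot{\Theta}\Theta=(1-\Theta)\dot{\Theta}(1-\Theta)=0$, and so
$\tr(\dot{\Theta}a_{h})=0$. Multiply \eqref{eq:flat} by $\Theta$ and take
the trace. The right hand side contributes nothing, and we obtain
$\frac{d}{dt}\langle\xi(t),h\rangle=-\langle\xi(t),H\rangle$. Therefore,
along every ray from $t=0$,
\begin{equation}\label{eq:variation}
\langle\xi(t),h\rangle=\langle\xi,h\rangle-t\langle\xi,H\rangle+o(t).
\end{equation}

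\smallskip
\noindent\textbf{Step II. The eigenvalues of largest absolute value.}

Write $|y|=(|y_{\alpha}|)_{\alpha}$, and consider the function
\[
|\langle\xi,h\rangle|^{2}/q(|y|)
\qquad (y\in\C^{\Pi}\setminus\{0\},\ \xi\in\mathcal{N}_{y}).
\]
It is homogeneous of degree zero, and the part of its domain where
$q(|y|)=1$ is compact. So it has a maximum $\mu$. Its value at $(\one,h)$
is $c$, whence $\mu\geq c$.

Let $(y,\xi)$ be any maximum point, and put
\[
u=\langle\xi,h\rangle\neq0,
\qquad
w=q(|y|)^{-1}\sum_{\alpha}c_{\alpha}|y_{\alpha}|^{2}\alpha\in\lier{a}.
\]
By \eqref{eq:variation}, the value of the function at $(y(t),\xi(t))$ is
\[
\mu\bigl(1-2\Real\bigl(t\langle u^{-1}\xi-w,H\rangle\bigr)+o(t)\bigr).
\]
Both $H$ and the direction of $t$ are arbitrary, so $\xi=uw$. Now
\eqref{eq:eikonal} gives $|u|^{2}|w|^{2}=|q(y)|\leq q(|y|)$, that is,
$\mu\leq|w|^{-2}$. On the other hand, $w$ is real and
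$\langle w,h\rangle=1$. Hence $|w|^{-2}\leq c$, with equality only for
$w=h/c$. We conclude that $\mu=c$ and that $\xi\in\C h$ at every maximum
point. If $y=\one$, then \eqref{eq:eikonal} forces $\xi=\pm h$. Thus
$|\langle\xi,h\rangle|<c$ for all other $\xi\in\mathcal{N}_{\one}$.

\smallskip
\noindent\textbf{Step III. The multiplicity.}

Let $Z=Y(\one)\mp h$. The eigenvalues of $\ad h$ are integers, so $\lie{g}$
is a sum of $\lie{sl}_{2}$-modules $S^{2k}(\C^{2})$. In each of them, the
kernel of $Z$ is spanned by $v^{2k}$, where $v$ is the null vector of
\eqref{eq:matrix}. Both coordinates of $v$ are non-zero, so $v^{2k}$ has a
non-zero component of weight zero. Hence the projection of the centralizer
$\lie{g}^{Z}$ to $\lie{g}^{h}=\lie{m}+\lie{a}$ is bijective. It commutes
with $\theta$, so the orthogonal projection $\lie{p}^{Z}\to\lie{a}$ is
bijective.

In particular, $\dim\lie{p}^{Z}=r$, which means that $Z$ is regular in
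$\lie{p}$. At a regular element, the gradients of the $r$ basic
$K$-invariant polynomials on $\lie{p}$ are linearly independent \cite{KR}.
They therefore form a basis of $\lie{p}^{Z}$, and their projections form a
basis of $\lie{a}$. It follows that the map sending $\xi$ to the image of
$Y(\one)-\xi$ in $\operatorname{Spec}\C[\lie{p}]^{K}=\lie{a}/W$ is a local
isomorphism at $\pm h$. So the local factor of $Q_{\one}$ at this point is
isomorphic to $\C[\lie{a}]^{W}/(p_{1},\dots,p_{r})$. Its dimension is
$d/|W|$, because $\C[\lie{a}]$ is free of rank $|W|$ over
$\C[\lie{a}]^{W}$.
\end{proof}

On the ray $x=-h\log s$ we have $y=s\one$. For $\phi\in S_{\zeta}$, put
$\widehat{\Phi}(s):=s^{-\mathsf{m}}\Phi(-h\log s)$. By
Proposition~\ref{prop:system}(2),
\begin{equation}\label{eq:ode}
\frac{d\widehat{\Phi}}{ds}
=\bigl(-a_{h}(\one)\otimes1_{V}+O(|s|^{-1})\bigr)\widehat{\Phi}
\end{equation}
for $|s|\geq1$ on the Riemann surface of $\log s$.

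We recall a theorem of Perron (\cite{Per}; see also
\cite[Chapter~X]{Har}). Suppose that the coefficient matrix of a linear
system is continuous and has a limit $A$ as $s\to+\infty$. Then
$\lim s^{-1}\log|w(s)|$ exists for each non-zero solution $w$, and is the
real part of an eigenvalue of $A$. The solutions for which it is at most
$\mu$ form, together with $0$, a space whose dimension is the number of
eigenvalues of $A$ with real part at most $\mu$.

Accordingly we define
\[
\lambda(\phi):=\lim_{s\to+\infty}s^{-1}\log|\Phi(-h\log s)|,
\qquad \lambda(0):=-\infty.
\]
Lemma~\ref{lem:spectrum} has the following consequence.

\begin{corollary}\label{cor:perron}
In $S_{\zeta}$, the subspace $\{\lambda\leq-c\}$ has dimension
$d\dim V/|W|$, and the subspace $\{\lambda<c\}$ has codimension
$d\dim V/|W|$.
\end{corollary}


\section{The solutions of moderate growth}
\label{sec:moderate}

Let $\Smod_{\zeta}\subset S_{\zeta}$ be the subspace of solutions of
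moderate growth. The aim of this section is to identify it with
$\{\lambda\leq-c\}$. Put
\[
\varrho(x):=(1+|x|^{2})^{1/2},
\qquad
b(x):=c\,e^{-\langle h,x\rangle/c}.
\]
Then $b(-h\log s)=cs$ and $\Delta b\geq0$. By \eqref{eq:normal} and the
convexity of the exponential function,
\begin{equation}\label{eq:amgm}
q=\sum_{\alpha}c_{\alpha}e^{-2\alpha(x)}
\geq c\,e^{-2\langle h,x\rangle/c}=|\nabla b|^{2}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $0<\epsilon<1$, and let $\zeta$ range over a compact set. There are
constants $C$ and $\kappa$, independent of $\zeta$, such that
\begin{equation}\label{eq:decay}
|\phi(x)|\leq C\,|\Phi(0)|\,e^{\kappa\varrho(x)-(1-\epsilon)b(x)}
\qquad (\phi\in\Smod_{\zeta},\ x\in\lier{a}).
\end{equation}
Moreover, $\lambda(\phi)\leq-c$ for all $\phi\in\Smod_{\zeta}$.
\end{lemma}

\begin{proof}
On the closed positive chamber, the coefficients of \eqref{eq:system} are
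bounded. So every solution satisfies
$|\Phi(x)|\leq|\Phi(0)|e^{\kappa|x|}$ there, for some $\kappa>0$. For
$R>0$, translation by a fixed positive multiple of $h$ carries the set
$U_{R}:=\{q\leq R\}$ into the chamber, and the $y_{\alpha}$ decrease along
the way. Hence
\begin{equation}\label{eq:gronwall}
|\Phi(x)|\leq C_{R}|\Phi(0)|e^{\kappa\varrho(x)} \qquad (x\in U_{R}),
\end{equation}
where $\kappa$ does not depend on $R$.

Give $S_{\zeta}$ the Hermitian norm $|\Phi(0)|$. Let $\vec{\phi}$ be the
column formed by an orthonormal basis of $\Smod_{\zeta}$, and let
$v=|\vec{\phi}|$. It suffices to estimate $v$. The operator $\ell(\Omega)$
preserves $\Smod_{\zeta}$. Its matrix on $S_{\zeta}$ in the coordinates
$\Phi(0)$ is polynomial in $\zeta$, as one sees from the basis
\eqref{eq:basis}. So $\ell(\Omega)\vec{\phi}=E\vec{\phi}$ with a constant
matrix $E$, bounded uniformly in $\zeta$. Where $v\neq0$, we have
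$v\Delta v\geq\Real(\Delta\vec{\phi},\vec{\phi})$, and \eqref{eq:casimir}
gives
\begin{equation}\label{eq:kato}
\Delta v\geq q_{1}v, \qquad q_{1}:=q-C_{1}(1+\sqrt{q}),
\end{equation}
with a uniform constant $C_{1}$.

Choose $\kappa'>\kappa$ with $v=o(e^{\kappa'\varrho})$ at infinity. Put
$g_{0}=e^{\kappa\varrho-(1-\epsilon)b}$ and $g_{1}=e^{\kappa'\varrho}$. By
\eqref{eq:amgm},
\[
\Delta g_{j}/g_{j}\leq\bigl(\kappa'+(1-\epsilon)\sqrt{q}\bigr)^{2}+r\kappa'
\qquad (j=0,1).
\]
So there is an $R$, depending only on $\kappa'$, $\epsilon$ and $C_{1}$,
such that $\Delta g_{j}<q_{1}g_{j}$ outside $U_{R}$. On $U_{R}$ the
function $b$ is bounded, and \eqref{eq:gronwall} gives $v\leq Cg_{0}$
there.

Let $g=Cg_{0}+\delta g_{1}$ with $\delta>0$. Then $v/g$ tends to $0$ at
infinity. If its maximum $\mu$ exceeded $1$, it would be attained outside
$U_{R}$. At that point $v-\mu g$ would have the local maximum $0$, so that
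$\Delta v\leq\mu\Delta g<q_{1}v$. This contradicts \eqref{eq:kato}. Hence
$v\leq g$, and letting $\delta\to0$ gives $v\leq Cg_{0}$ everywhere. So far
$\kappa'$ and $C$ may depend on $\zeta$. But the estimate just proved shows
that $\kappa'=\kappa+1$ is always allowed. Repeating the argument with this
value proves \eqref{eq:decay}.

Finally, consider the ball of radius $1/s$ about $-h\log s$. On it,
$b=cs+O(1)$. After rescaling it to radius one, the elliptic system
$\ell(\Omega)\vec{\phi}=E\vec{\phi}$ has coefficients which are bounded,
with all their derivatives, uniformly in $s\geq1$. Interior estimates and
\eqref{eq:decay} give
$|\Phi(-h\log s)|\leq C's^{C'}e^{-(1-\epsilon)cs}$. As $\epsilon$ is
arbitrary, $\lambda(\phi)\leq-c$.
\end{proof}

\begin{lemma}\label{lem:jacquet}
For every $\zeta$, we have $\dim\Smod_{\zeta}\geq d\dim V/|W|$.
\end{lemma}

\begin{proof}
Suppose that the inequality holds along a sequence $\zeta_{n}\to\zeta$.
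Choose subspaces of $\Smod_{\zeta_{n}}$ of dimension $d\dim V/|W|$. Along a
subsequence, their spaces of initial values $\Phi(0)$ converge in the
Grassmannian. Solutions depend continuously on $\zeta$ and $\Phi(0)$, so
\eqref{eq:decay} shows that the limit lies in $\Smod_{\zeta}$. It is
therefore enough to treat almost every $\zeta$.

Call $\nu\in\lie{a}^{*}$ {\it positive} if
$\Real\langle\nu,\alpha\rangle>0$ for all $\alpha\in\Pi$. For $v\in V$,
define $v_{\nu}(ka\bar{n})=a^{\nu+\rho}v(k)$, where $\bar{n}\in\theta N$.
For positive $\nu$, the Jacquet integral \cite{Jac}
\[
\mathcal{J}_{\nu}v(g)=\int_{N}v_{\nu}(gn)\eta(n)\,dn
\]
converges absolutely, as does the standard intertwining integral
$(\mathcal{C}(\nu)v)(k)=\int_{N}v_{\nu}(kn)\,dn$. The operator
$\mathcal{C}(\nu)\in\End V$ is holomorphic in $\nu$ and invertible for
almost every positive $\nu$ (see \cite[Chapter~10]{Wal}). In our
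coordinates, $\mathcal{J}_{\nu}v$ is
\[
\phi_{\nu,v}(x)(k)=e^{\nu(x)}\int_{N}v_{\nu}(kn)\eta(a^{-1}na)\,dn,
\qquad a=\exp x.
\]
This has moderate growth. For $H$ in the open positive chamber, dominated
convergence gives
\begin{equation}\label{eq:leading}
\phi_{\nu,v}(tH)=e^{t\nu(H)}\bigl(\mathcal{C}(\nu)v+o(1)\bigr)
\qquad (t\to+\infty).
\end{equation}

Let $V=\bigoplus_{\sigma}V_{\sigma}$ be the isotypic decomposition under
right translation by $M$. For $v\in V_{\sigma}$, the function $v_{\nu}$ lies
in a multiple of a principal series. So $\bz$ acts on it, and on
$\mathcal{J}_{\nu}v$, by a tuple of scalars $\Gamma_{\sigma}(\nu)\in\C^{r}$.
By the Harish-Chandra homomorphism, the $i$-th entry of $\Gamma_{\sigma}$ is
a polynomial with leading part $p_{i}(-\nu)$, and
$\Gamma_{w\sigma}(w\nu)=\Gamma_{\sigma}(\nu)$ for $w\in W$. In particular,
$\Gamma_{\sigma}$ is a finite map of degree $d$.

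For almost every $\zeta$, each set $\Gamma_{\sigma}^{-1}(\zeta)$ consists of
$d$ points with regular real part, and $\mathcal{C}(\nu)$ is invertible at
the positive ones. Since $\dim V_{w\sigma}=\dim V_{\sigma}$, each Weyl
chamber contributes equally to
$\sum_{\sigma}\sum_{\nu\in\Gamma_{\sigma}^{-1}(\zeta)}\dim V_{\sigma}
=d\dim V$. Thus the positive $\nu$ contribute $d\dim V/|W|$.

It remains to see that the corresponding Jacquet integrals are linearly
independent. Suppose that $\sum_{\nu}\phi_{\nu,v(\nu)}=0$, with distinct
$\nu$ and non-zero $v(\nu)\in V$. Choose $H$ so that the $\nu(H)$ are
distinct, and keep in \eqref{eq:leading} the terms with $\Real\nu(H)$
maximal. We obtain a non-zero trigonometric polynomial in $t$ which tends
to zero. This is impossible.
\end{proof}

Corollary~\ref{cor:perron} and the last two lemmas give the desired
description.

\begin{proposition}\label{prop:moderate}
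$\Smod_{\zeta}=\{\phi\in S_{\zeta}\mid\lambda(\phi)\leq-c\}$, and this space
has dimension $d\dim V/|W|$.
\end{proposition}


\section{Main theorems}
\label{sec:main}

We can now prove Theorems~\ref{thm:intro-main} and \ref{thm:intro-iff}.

\begin{theorem}\label{thm:main}
Let $G$ be in Harish-Chandra's class and let $\bz$ be a system of
parameters. The invariant pairing $(\phi,\psi)\mapsto[\phi,T\psi]$ is
non-degenerate both on $I_{\eta,\bz}^{\circ}\times I_{\eta,\tz}^{\circ}$ and
on $I_{\eta,\bz}\times I_{\eta,\tz}$. Hence
\[
(I_{\eta,\bz}^{\circ})^{c}\simeq I_{\eta,\tz}^{\circ},
\qquad
(I_{\eta,\bz})^{c}\simeq I_{\eta,\tz}.
\]
\end{theorem}

\begin{proof}
The first assertion is Proposition~\ref{prop:wronskian} together with
Lemma~\ref{lem:T}. If $\Pi$ is empty, \eqref{eq:system} has constant
coefficients and all solutions have moderate growth. So we assume
$\Pi\neq\emptyset$ and \eqref{eq:normal}.

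Let $S'$ be the $V'$-component of $I_{\eta^{-1},\tz}^{\circ}$. The matrix $B$
in \eqref{eq:wronskian} grows at most polynomially in $s$ on the ray
$-h\log s$. Therefore $[\phi,\psi']=0$ whenever
$\lambda(\phi)+\lambda(\psi')<0$. Comparing dimensions by
Corollary~\ref{cor:perron} and Proposition~\ref{prop:moderate}, we find
\begin{equation}\label{eq:perp}
(\Smod_{0})^{\perp}=\{\psi'\in S'\mid\lambda(\psi')<c\}.
\end{equation}

Let $\psi$ be in the $V'$-component of $I_{\eta,\tz}$, and suppose that
$T\psi$ is orthogonal to $\Smod_{0}$. By \eqref{eq:perp}, we can choose $c'$
with $\lambda(T\psi)<c'<c$. Consider
\[
g(s)=e^{c's}\widehat{\Psi}(s) \qquad (|s|\geq1,\ 0\leq\arg s\leq\pi).
\]
Since $\lambda(\psi)\leq-c$, it decays exponentially as $s\to+\infty$. Since
\[
\psi(-h\log(e^{\pi i}s))=(T\psi)(-h\log s),
\]
it also decays exponentially as $s\to-\infty$. By \eqref{eq:ode}, $g$
satisfies a linear equation with bounded coefficients. So it is of
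exponential type on the half plane $\Imag s\geq1$, and it decays
exponentially at both ends of the line $\Imag s=1$. Carlson's theorem
\cite[\S5.8]{Tit} says that a holomorphic function with these two properties
is zero. Hence $\psi=0$.

The $V$-component of $I_{\eta,\bz}$ and the $V'$-component of $I_{\eta,\tz}$
have the same dimension, by Proposition~\ref{prop:moderate}. So the pairing
between them is perfect.
\end{proof}

\begin{corollary}\label{cor:general}
If $\bz$ lies in $J_{\Lambda}$, then
\[
(I_{\eta,\Lambda})^{c}\simeq I_{\eta,\tz}/J_{-\Lambda}I_{\eta,\tz},
\qquad
(I_{\eta,\Lambda}^{\circ})^{c}\simeq
I_{\eta,\tz}^{\circ}/J_{-\Lambda}I_{\eta,\tz}^{\circ}.
\]
\end{corollary}

\begin{proof}
$I_{\eta,\Lambda}$ is the common kernel of $J_{\Lambda}$ in the admissible
module $I_{\eta,\bz}$, and ${}^{t}J_{\Lambda}=J_{-\Lambda}$. The same applies
to $I_{\eta,\Lambda}^{\circ}$.
\end{proof}

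For the next theorem we need two known facts about groups which are linear
in the sense of \cite{T3}; see \cite[Corollary~2.2, Theorem~2.6]{T3}. The
modules $I_{\eta,\Lambda}^{\circ}$ and $I_{\eta,\Lambda}$ are injective
objects of finite length in $\HC$. Their irreducible submodules are
{\it quasi-large}, that is, of Gelfand-Kirillov dimension $\dim N$.

We also use localization \cite{BB1}. Let $\Lambda_{0}$ be the infinitesimal
character of the trivial representation, $\mathcal{B}$ the flag variety of
$\lie{g}$, and $K_{\C}$ the complexification of $K$. Then
$\mathcal{H}_{G}[\Lambda_{0}]^{(1)}$ is equivalent to the category of
$K_{\C}$-equivariant perverse sheaves on $\mathcal{B}$.

\begin{theorem}\label{thm:iff}
For $G$ in Harish-Chandra's class, the following are equivalent.
\begin{enumerate}
\item
$(I_{\eta,\Lambda})^{c}\simeq I_{\eta,-\Lambda}$ for every $\Lambda$.
\item
$(I_{\eta,\Lambda}^{\circ})^{c}\simeq I_{\eta,-\Lambda}^{\circ}$ for every
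$\Lambda$.
\item
Every non-compact simple ideal of $\lier{g}$ is split.
\end{enumerate}
If {\rm(3)} fails, then {\rm(1)} and {\rm(2)} fail at $\Lambda=\Lambda_{0}$.
\end{theorem}

\begin{proof}
Assume (3). Then $\lie{g}$ is a sum of ideals $\lie{g}'\oplus\lie{g}''$,
where $\lie{a}$ is a Cartan subalgebra of $\lie{g}'$ and
$\lie{g}''\subset\lie{k}$. The ideal $J_{\Lambda}\cap Z(\lie{g}')$ is
generated by a system of parameters $\bz$. The algebra $Z(\lie{g}'')$ acts
semisimply on every $\brgK$-module. Taking its eigenspaces in
Theorem~\ref{thm:main} gives (1) and (2).

Conversely, assume that (1) or (2) holds at $\Lambda_{0}$. Note that
$\chi_{-\Lambda_{0}}=\chi_{\Lambda_{0}}$.

\smallskip
\noindent\textbf{Step I. A projective and injective module.}

Restrict the module to the identity component $G_{0}$, and take the
invariants of the center of $G_{0}$. Since $G=G_{0}M$, the result is a finite
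sum $I$ of standard Whittaker modules of $\Ad G_{0}$, for some conjugates of
$\eta$, and $I^{c}\simeq I$. From now on we replace $G$ by the linear group
$\Ad G_{0}$. Then $I$ is injective and projective, and its irreducible
submodules and quotients are quasi-large.

The trivial representation is a composition factor of $I$. To see this, take
$v=1$ and $\nu=\rho$ in the proof of Lemma~\ref{lem:jacquet}. The module
$\Ug v_{\rho}$ has a single $K$-fixed line, and integration over $K$ maps it
onto the trivial module. By \eqref{eq:leading}, $\mathcal{J}_{\rho}v\neq0$.
So the kernel of the Jacquet integral has no $K$-fixed vector, and its image
still has a trivial quotient.

Let $E$ be an indecomposable summand of $I$ having the trivial representation
as a composition factor. It has an irreducible socle $X$ and a unique
irreducible quotient $\widetilde{X}$. We regard all of these as perverse
sheaves.

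\smallskip
\noindent\textbf{Step II. Vanishing of direct images.}

Let $\lie{t}$ be a Cartan subalgebra of $\lie{m}$, and let $\lie{b}$ be a
Borel subalgebra containing $\lie{t}+\lie{a}+\lie{n}$. It lies in the open
$K_{\C}$-orbit $j:O\to\mathcal{B}$. Let $\beta$ be a simple root of
$\lie{t}+\lie{a}$ with $\beta|_{\lie{a}}\neq0$, and let
$\pi:\mathcal{B}\to\mathcal{P}_{\beta}$ be the corresponding
$\mathbb{P}^{1}$-fibration.

Neither $X$ nor $\widetilde{X}$ is a pull-back under $\pi$. Indeed,
equivariant local systems on $O$ are semisimple, so the constant perverse
sheaf $\mathcal{L}$ on $O$ is a summand of $E|_{O}$. There are thus non-zero
maps ${}^{p}j_{!}\mathcal{L}\to E$ and $E\to{}^{p}j_{*}\mathcal{L}$. So $X$
occurs in ${}^{p}j_{!}\mathcal{L}$ and $\widetilde{X}$ occurs in
${}^{p}j_{*}\mathcal{L}$. Now $O$ is the inverse image of an open set in the
variety of conjugates of $\lie{m}+\lie{a}+\lie{n}$, which has dimension
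$\dim N$. Hence $X$ and $\widetilde{X}$ are pull-backs from that variety
\cite[4.2.6]{BBD}. If one of them were also a pull-back under $\pi$, it would
come from a partial flag variety of smaller dimension. Its Gelfand-Kirillov
dimension would then be less than $\dim N$.

It follows that, for every equivariant perverse sheaf $F$ on
$\mathcal{P}_{\beta}$,
\[
\Hom(\pi^{*}F[1],E)=\Ext^{1}(\pi^{*}F[1],E)=\Hom(E,\pi^{*}F[1])=0,
\]
the middle group vanishing by injectivity. The complex $R\pi_{*}E$ has
perverse cohomology only in degrees $-1$, $0$ and $1$. By adjunction, the
three vanishings show in turn that these three cohomology objects are zero.
Thus $R\pi_{*}E=0$.

\smallskip
\noindent\textbf{Step III. The root $\beta$ is real.}

Let $T_{\C}\subset K_{\C}$ be the torus with Lie algebra $\lie{t}$. It acts
through $\beta$ on the fiber of $\pi$ through $\lie{b}$. By Step~II, the
$T_{\C}$-equivariant cohomology of $E$ on this fiber is zero. If
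$\beta|_{\lie{t}}\neq0$, then $\lie{b}$ is an isolated fixed point of the
fiber. The localization theorem then shows that
$H^{*}(E_{\lie{b}})\otimes H_{T_{\C}}^{*}(\mathrm{pt})$ is a torsion module.
This is absurd, because the stalk $E_{\lie{b}}$ is non-zero.

So every simple root vanishes on $\lie{t}$ or on $\lie{a}$. Roots of these two
kinds are orthogonal, and each component of the Dynkin diagram contains only
one kind. The corresponding simple ideal is split in the first case and
compact in the second.
\end{proof}


\section{Injective envelopes of large modules}
\label{sec:envelopes}

In this section, $G$ is the group of real points of a connected split
reductive algebraic group. The automorphism of Theorem~\ref{thm:intro-env} is
$\iota=\Ad(\exp\pi ih)$. It preserves $K$ and $N$ and inverts $\eta$.

An irreducible module $X$ is called {\it $\eta$-generic} if it embeds in some
$I_{\eta,\Lambda}$. By \cite{M2}, this happens exactly when $\eta$ belongs to
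the wave front set $\WF(X)$, and for split linear groups the embedding is
unique up to a scalar. Every large module is $\eta$-generic for some $\eta$.

\begin{theorem}\label{thm:perm}
Let $X\in\HC$ be irreducible and large. Then $E(X)$ is the projective cover
of $X^{\iota}$, and $E(X)^{c}\simeq E((X^{\iota})^{c})$.
\end{theorem}

\begin{proof}
Choose $\eta$ so that $E(X)$ is a summand of $I_{\eta,\Lambda}$. By
Theorem~\ref{thm:iff}, $E(X)^{c}$ is an indecomposable summand of
$I_{\eta,-\Lambda}$. So $E(X)$ is the projective cover of an irreducible
module $\widetilde{X}$, and $\widetilde{X}^{c}$ is $\eta$-generic. As
$\WF(\widetilde{X})=-\WF(\widetilde{X}^{c})$, the module $\widetilde{X}$ is
$\eta^{-1}$-generic. So is $X^{\iota}$.

As in \cite[\S4]{T3}, embed $G$ as a normal subgroup of finite index in a
split linear group $G^{+}$ with $G^{+}=G^{+}_{\max}$. Let $X^{+}$ be an
irreducible module of $G^{+}$ whose restriction $\bigoplus_{i}X_{i}$ contains
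$X$. By \cite[Theorem~7.2]{T3} and the discussion preceding it, $E(X^{+})$ has
$X^{+}$ as its unique irreducible quotient, and it restricts to
$\bigoplus_{i}E(X_{i})$. Radicals commute with this restriction, so
$\widetilde{X}$ is one of the $X_{i}$. Since $\iota$ is induced by an element
of $G^{+}$, the same is true of $X^{\iota}$. Uniqueness of the Whittaker model
of $X^{+}$ allows only one $\eta^{-1}$-generic $X_{i}$. Hence
$\widetilde{X}\simeq X^{\iota}$.
\end{proof}

The $j$-th {\it floor} of a module $E$ is $\soc^{j}E/\soc^{j-1}E$.

\begin{theorem}\label{thm:rigid}
Suppose in addition that $\Lambda$ is the infinitesimal character of a finite
dimensional algebraic representation. If $E(X)$ has $m$ floors, then
\[
\soc^{j}E(X)=\rad^{m-j}E(X) \qquad (0\leq j\leq m).
\]
Consequently the $j$-th floor of $E(X)$ is contragredient to the $(m+1-j)$-th
floor of $E((X^{\iota})^{c})$.
\end{theorem}

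\begin{proof}
The category $\HC$ is again that of $K_{\C}$-equivariant perverse sheaves on
$\mathcal{B}$. We use equivariant mixed Hodge modules \cite{Sai}, and call
them mixed objects. The irreducible equivariant local systems on orbits have
monodromy $\pm1$. So each irreducible perverse sheaf $L$ underlies a pure
object, of some weight $w_{L}$.

For mixed objects, the groups $\Hom$ and $\Ext^{1}$ of the underlying perverse
sheaves carry mixed Hodge structures, compatibly with long exact sequences. A
Hodge class of type $(0,0)$ in $\Ext^{1}$ comes from an extension of mixed
objects, since the category of mixed Hodge structures has no $\Ext^{2}$. We
need one special property of $\mathcal{B}$, due to Virk \cite{Virk} (compare
\cite{LV}): if $L$ and $L'$ are pure of weights $w$ and $w'$, then
\begin{equation}\label{eq:purity}
\Ext^{1}(L,L')\text{ is pure of weight }w'-w+1.
\end{equation}

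First, $E=E(X)$ underlies a mixed object. Put $E_{j}=\soc^{j}E$, and suppose
that $E_{j}$ has been given a mixed structure. By injectivity,
$\Hom(L,E/E_{j})\simeq\Ext^{1}(L,E_{j})$ for $j\geq1$. So $E_{j+1}$ is the
universal extension of $\bigoplus_{L}\Ext^{1}(L,E_{j})\otimes L$ by $E_{j}$.
Its class is the identity of $\bigoplus_{L}\End(\Ext^{1}(L,E_{j}))$, which is
a Hodge class of type $(0,0)$. Thus $E_{j+1}$ is mixed.

Next, let $F$ be any mixed object with irreducible socle, of weight $w$. The
socle of a mixed object $F'$ is the mixed subobject
$\bigoplus_{L}\Hom(L,F')\otimes L$. Hence $F_{j}=\soc^{j}F$ is a mixed
subobject. Since $F_{j}/F_{j-1}$ is the socle of $F/F_{j-1}$, the connecting
map
\[
\Hom(L,F/F_{j})\longrightarrow\Ext^{1}(L,F_{j}/F_{j-1})
\]
is injective. By \eqref{eq:purity} and induction, $F_{j+1}/F_{j}$ is pure of
weight $w+j$. So the socle filtration of $F$ is its weight filtration.

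This applies to $E$. It also applies to the Verdier dual of $E$, because $E$
has a unique irreducible quotient. Therefore the socle filtration and the
radical filtration of $E$ both equal the weight filtration. The last assertion
now follows from Theorem~\ref{thm:perm}.
\end{proof}


\section{Examples}
\label{sec:examples}

\noindent\textbf{I. Finite covers of $SL(2,\R)$.}
On each $K$-type the radial equation is Whittaker's equation, and the solution
of moderate growth is $W_{\kappa,\mu}$. Up to normalization, the pairing of
Theorem~\ref{thm:main} is the classical Wronskian of $W_{\kappa,\mu}(s)$ and
$W_{-\kappa,\mu}(e^{\pi i}s)$. Its value $e^{-\pi i\kappa}$ never vanishes.

\medskip
\noindent\textbf{II. Groups of real rank one.}
Here $\Omega-\zeta$ is a system of parameters, and it equals its transpose. So
every eigenspace of the Casimir operator on $K$-finite Whittaker functions of
moderate growth is its own contragredient. This includes $U(n,1)$ for
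$n\geq2$ and $Spin(n,1)$ for $n\geq3$, where \eqref{eq:dual-mod} fails.

\medskip
\noindent\textbf{III. $G=SL(n,\R)$.}
For even $n$ we have $G\neq G_{\max}$, and \eqref{eq:dual-mod} holds by
Theorem~\ref{thm:iff}. The automorphism $\iota$ is conjugation by
$\diag(1,-1,1,-1,\dots)$. It is inner unless $n\equiv2\pmod{4}$. Thus
$\widetilde{X}\simeq X$ for all large modules of $SL(4k,\R)$. For
$SL(4k+2,\R)$, the module $\widetilde{X}$ is the conjugate of $X$ by a matrix
of determinant $-1$.

\medskip
\noindent\textbf{IV. $G=Sp(2,\R)$, of rank two.}
The automorphism $\iota$ is conjugation by a similitude with multiplier $-1$.
It exchanges the two large discrete series with a given infinitesimal
character. So each of them is the top of the injective envelope of the other,
and the two socle filtrations are self-adjoint. This agrees with the diagrams
computed in \cite[\S8]{T3}.


\end{document}
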